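\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\plim}{\stackrel{\pr}{\longrightarrow}}
\newcommand{\dlim}{\stackrel{d}{\longrightarrow}}
\newcommand{\bmu}{\boldsymbol{\mu}}

\title{The clustering function of finite\\ spatial inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
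Van der Hofstad, van der Hoorn and Maitra found the large-degree asymptotics of the expected local clustering in an infinite spatial inhomogeneous random graph with Pareto weights. We show that the local clustering of a single vertex of large degree concentrates, and we find its asymptotics in finite as well as infinite graphs, for regularly varying weight densities and all monotone integrable profiles. From this we obtain the limit laws of the empirical clustering function at diverging degrees. This settles their conjecture on finite graphs: the true threshold is polynomially smaller than the conjectured one, and the limit at the threshold is either a Bernoulli variable or an average over a Poisson process. For heavy tails we also determine the clustering of all vertices of at least polylogarithmic degree simultaneously, and find a further phase transition for the largest degrees.
\end{abstract}

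\section{Introduction}\label{sec:intro}

Random graphs whose vertices carry both a location and a weight combine heavy-tailed degrees with an abundance of triangles. Examples are hyperbolic random graphs \cite{KPKVB}, geometric inhomogeneous random graphs \cite{BKL} and the age-dependent random connection model \cite{GGLM}. The \emph{clustering function} records how these two features interact. Its value at $k$ is the edge density in the neighbourhood of a vertex, averaged over the vertices of degree $k$.

For fixed $k$, the clustering function of a spatial inhomogeneous random graph (SIRG) on $n$ vertices converges to a conditional expectation $\gamma(k)$ in an infinite graph \cite{HHMlocal}. Van der Hofstad, van der Hoorn and Maitra \cite[Theorem 1.1]{HHM} determined the behaviour of $\gamma(k)$ as $k\to\infty$ for an interpolating family of kernels, with Pareto weights and a power-law or threshold profile. Their theorem concerns an expectation, and $n$ is sent to infinity before $k$. They left open the case of regularly varying weights, and they formulated a conjecture \cite[Conjecture 6.2]{HHM} for degrees that grow with $n$.

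The closest result for growing degrees is due to Fountoulakis, van der Hoorn, M\"uller and Schepers \cite[Theorems 1.3 and 1.5]{FHMS}. It treats the threshold hyperbolic random graph, which corresponds to the product kernel in dimension one. With $\beta$ the degree exponent, they show that the clustering function is asymptotic to $\gamma(k)$ for $1\ll k\ll n^{1/\beta}$, and that the number of vertices of degree $k\sim cn^{1/\beta}$ is asymptotically Poisson. For the same model, Stegehuis, van der Hofstad and van Leeuwaarden \cite{SHL} use a variational principle to derive the order of the clustering function, also beyond $\sqrt n$, and its self-averaging. More recent work concerns the fluctuations of the global clustering coefficient of hyperbolic graphs \cite{HOT}, and the annealed clustering function of a non-spatial model with infinite-mean weights \cite{CHG}.

In this paper we strengthen the theorem of \cite{HHM} to a law of large numbers for a single vertex. It holds jointly in $n$ and $k$, in every dimension, and for general weight densities and profiles. We then settle the conjecture for the whole family of kernels, and describe the vertices whose degrees are too large for the infinite model to apply.

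Sections \ref{ssec:model} and \ref{ssec:clust} define the model and the clustering function. The results are in Section \ref{ssec:main}, examples in Section \ref{ssec:ex}, and an outline of the proofs in Section \ref{ssec:strategy}.

\subsection{The random graph model}\label{ssec:model}

Fix $d\ge1$. Let $Q=[-\frac12,\frac12]^d$, $I_n=n^{1/d}Q$ and $I_\infty=\R^d$. The graph $\mathbb G^{(n)}$ has vertex set $[n]$, and vertex $v$ has location $X_v=n^{1/d}Z_v$, where the $Z_v$ are i.i.d.\ uniform on $Q$. Its root is $o=1$. The vertices of $\mathbb G^{(\infty)}$ are the points of a unit-rate Poisson process on $\R^d$ together with a root $o$ at the origin, for which we put $Z_o=0$.

Independently of the locations, the vertices receive i.i.d.\ weights $W_v$, distributed as $W\ge1$. Throughout, $W$ has a positive continuous density $f$ on $[1,\infty)$ that is regularly varying with index $-\beta$, where $\beta>2$. The Pareto case is $f(t)=(\beta-1)t^{-\beta}$.

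Given the locations and weights, the pairs $\{u,v\}$ are joined independently with probabilities $\kappa(\|X_u-X_v\|,W_u,W_v)$, where $\|\cdot\|$ is the Euclidean norm and
\[
\kappa(r,s,t)=\rho\Big(\frac{r^d}{g(s,t)}\Big),\qquad g(s,t)=(s\vee t)(s\wedge t)^a,\qquad a\ge0 .
\]
The \emph{profile} $\rho:[0,\infty)\to[0,1]$ is any non-increasing function with
\[
\nu:=\int_{\R^d}\rho(\|y\|^d)\,dy\in(0,\infty).
\]
The model of \cite{HHM} is the Pareto case with $\rho(u)=1\wedge u^{-\alpha}$ and $\alpha\in(1,\infty]$.

\subsection{The clustering function}\label{ssec:clust}

Let $d_v$ be the degree of $v$. If $d_v\ge2$, let $c_v$ be the number of edges between neighbours of $v$, divided by $\binom{d_v}2$. Let $N_k$ be the number of vertices of degree $k$ in $\mathbb G^{(n)}$. The clustering functions of the finite and the infinite graph are
\[
\CC_n(k)=\frac1{N_k}\sum_{v:\,d_v=k}c_v\quad\text{in }\mathbb G^{(n)},\qquad\qquad
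\gamma(k)=\E[c_o\mid d_o=k]\quad\text{in }\mathbb G^{(\infty)}.
\]
As in \cite{HHM}, we put $\CC_n(k)=0$ when $N_k=0$.

For $n\in(0,\infty]$ and $z\in Q$, write $x=n^{1/d}z$, with $x=0$ if $n=\infty$. For $w,s,t>0$ define
\begin{align*}
S_n(z,w;s,t)&=\iint_{I_n^2}\kappa(\|y-x\|,w,s)\,\kappa(\|y'-x\|,w,t)\,\kappa(\|y-y'\|,s,t)\,dy\,dy',\\
T_n(z,w)&=\int_1^\infty\!\!\int_1^\infty S_n(z,w;s,t)f(s)f(t)\,ds\,dt,\\
\M_n(z,w)&=\int_1^\infty\!\!\int_{I_n}\kappa(\|y-x\|,w,s)f(s)\,dy\,ds .
\end{align*}
Then $\theta_n(z,w):=T_n(z,w)/\M_n(z,w)^2$ is the probability that two neighbours of a vertex with location $x$ and weight $w$ are adjacent.

\subsection{Main results}\label{ssec:main}

Let $\M(w)=\M_\infty(0,w)=\nu\,\E[g(w,W)]$ be the mean degree at weight $w$ in the infinite graph. Put
\[
w_k=\M^{-1}(k),\qquad b=1\vee(a+2-\beta),\qquad p_k=\frac{w_kf(w_k)}{bk}.
\]
The size of the box enters through
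\[
n_*=n^{1/(1+a)},\qquad k_*=\M(n_*),\qquad s_n(w)=w\wedge(n/w)^{1/a},
\]
where $s_n(w)=w$ if $a=0$ or $n=\infty$, and $k_*=\infty$ if $n=\infty$. Two vertices of weight $n_*$ interact across the whole box, so we call $k_*$ the \emph{structural cutoff}. Next, let
\begin{gather*}
j(r)=\int_{\R^d}\rho(\|y\|^d)\rho(\|y\|^d/r^a)\,dy,\qquad
H(L)=2\nu\int_1^L s^{2a}f(s)\int_s^\infty t\,j(t/s)f(t)\,dt\,ds,\\
C_T=\int_0^\infty\!\!\int_0^\infty S_\infty(0,1;s,t)(st)^{-\beta}\,ds\,dt,
\end{gather*}
and define the scaling function
\begin{equation}\label{eq:Gamma}
\Gamma_n(k)=\begin{cases}
\dfrac{H(s_n(k))}{\nu\,\E[W^a]\,k}&\text{if }\beta\ge a+\frac32,\\[3mm]
C_T\,\dfrac{w_k^{2a+4}f(w_k)^2}{k^2}&\text{if }\beta<a+\frac32.
\end{cases}
\end{equation}

\begin{theorem}[A vertex of degree $k$]\label{thm:one}
Consider any sequence of pairs $(n,k)$ with $n\in\mathbb N\cup\{\infty\}$ and $k\to\infty$. Assume that $k=o(n)$ if $\beta\ge a+\frac32$, and that $k=o(k_*)$ if $\beta<a+\frac32$. Then, in $\mathbb G^{(n)}$,
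\[
\pr(d_o=k)\sim p_k\qquad\text{and}\qquad
\E\left[\,\Big|\frac{c_o}{\Gamma_n(k)}-1\Big|\;\middle|\;d_o=k\right]\to0 .
\]
In particular, $\gamma(k)\sim\Gamma_\infty(k)$.
\end{theorem}

The second result needs some notation for the case $\beta<a+1$. Let
\begin{gather*}
C_M=\frac{\nu(a-1)}{(a+1-\beta)(\beta-2)},\qquad
\mathsf m_z(u)=\int_0^\infty\!\!\int_Q\kappa(\|y-z\|,u,s)s^{-\beta}\,dy\,ds,\\
\mathsf t_z(u)=\int_0^\infty\!\!\int_0^\infty S_1(z,u;s,t)(st)^{-\beta}\,ds\,dt .
\end{gather*}
By Lemma \ref{lem:Mlim} below, $\mathsf m_z$ is an increasing bijection of $(0,\infty)$. Given $\lambda\in(0,\infty)$, put
\begin{equation}\label{eq:crit}
q=C_M(bC_M\lambda)^{-b/(1+a)},\qquad u_z=\mathsf m_z^{-1}(q),\qquad
\Lambda(z)=\frac{u_z^{-\beta}}{\mathsf m_z'(u_z)},\qquad \vartheta(z)=\frac{\mathsf t_z(u_z)}{q^2}.
\end{equation}

\begin{theorem}[The empirical clustering function]\label{thm:CC}
Let $n\to\infty$ and $k=k_n\to\infty$.
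\begin{itemize}
\item[(a)] If $np_k\to\infty$, then $N_k/(np_k)\plim1$ and $\CC_n(k)/\gamma(k)\plim1$.
\item[(b)] Let $np_k\to\lambda\in(0,\infty)$. If $\beta\ge a+1$, then
\[
\Big(N_k,\frac{\CC_n(k)}{\gamma(k)}\Big)\dlim\big(N,\ind{N\ge1}\big),
\]
where $N$ is Poisson with mean $\lambda$. If $\beta<a+1$, then
\[
\big(N_k,\CC_n(k)\big)\dlim\Big(|\Pi|,\ \frac1{|\Pi|\vee1}\sum_{z\in\Pi}\vartheta(z)\Big),
\]
where $\Pi$ is a Poisson process on $Q$ with intensity function $\Lambda$.
\item[(c)] If $np_k\to0$, then with high probability $N_k=0$, and hence $\CC_n(k)=0$.
\end{itemize}
\end{theorem}

\begin{remark}[The conjecture on finite graphs]\label{rem:conj}
Conjecture 6.2 of \cite{HHM} states that $\CC_n(k)/\gamma(k)$ converges (a) to $1$ below a certain threshold, (b) to a positive multiple of a non-degenerate Poisson variable at the threshold, and (c) to $0$ above it. For Pareto weights, that threshold compares as follows with the one given by $np_k\asymp1$:
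\[
\begin{array}{l|ccc}
&\beta>a+1&\beta=a+1&\beta<a+1\\ \hline
\text{conjectured}&n^{1/(\beta-1)}&n^{1/(\beta-1)}\log n&n^{(a+2-\beta)/(\beta-1)}\\
\text{Theorem \ref{thm:CC}}&n^{1/\beta}&n^{1/\beta}(\log n)^{1-1/\beta}&n^{(a+2-\beta)/(a+1)}
\end{array}
\]
The second row is always polynomially smaller. So for all parameters, parts (a) and (b) of the conjecture are false and part (c) is true. For hyperbolic graphs, the threshold $n^{1/\beta}$ is that of \cite{FHMS}.
\end{remark}

The range in part (a) of the conjecture is exactly $nkp_k\to\infty$. This is the right condition when degrees are grouped into bins, as long as Theorem \ref{thm:one} applies.

\begin{corollary}[Binned degrees]\label{cor:bins}
Let $(n,k_n)$ satisfy the assumptions of Theorem \ref{thm:one}, with $n$ finite and $nkp_k\to\infty$. Then $V=\{v:k\le d_v\le2k\}$ is non-empty with high probability, and
\[
\frac1{|V|}\sum_{v\in V}\Big|\frac{c_v}{\Gamma_n(d_v)}-1\Big|\plim0 .
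\]
\end{corollary}

For $\beta\ge a+\frac32$, Theorem \ref{thm:one} covers all diverging degrees that are $o(n)$. For $\beta<a+\frac32$ it stops at the structural cutoff. The last result goes beyond the cutoff, and it holds for all vertices at once. Define
\[
\eta=\begin{cases}
(3a+3-2\beta)/a&\text{if }a+1\le\beta<a+\frac32,\\
(a+1)/(\beta-1)&\text{if }\frac{a+3}2<\beta<a+1,\\
2&\text{if }\beta\le\frac{a+3}2,
\end{cases}
\]
and
\[
\Psi_n(k)=\begin{cases}
\Gamma_\infty(k)&\text{if }k\le k_*,\\
\Gamma_\infty(k_*)(k_*/k)^\eta&\text{if }k>k_*,\ \beta\ne\frac{a+3}2,\\
\Gamma_\infty(k_*)(k_*/k)^2\log(ek/k_*)&\text{if }k>k_*,\ \beta=\frac{a+3}2.
\end{cases}
\]

\begin{theorem}[All large degrees]\label{thm:all}
Let $2<\beta<a+\frac32$. There is a constant $A$ such that, with high probability, every vertex $v$ of $\mathbb G^{(n)}$ with $d_v\ge(\log n)^A$ satisfies
\[
\Big|\frac{c_v}{\theta_n(Z_v,W_v)}-1\Big|\le\frac1{\log n}.
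\]
For Pareto weights there is also a constant $C$ such that, with high probability, all these vertices satisfy
$C^{-1}\Psi_n(d_v)\le c_v\le C\,\Psi_n(d_v)$.
\end{theorem}

\begin{remark}[Phase transitions]
Take Pareto weights and $\beta<a+\frac32$. The index of regular variation of $\Gamma_\infty$ is larger than $-1$, while $\eta>1$. Hence $c_v=o(\gamma(d_v))$ for vertices with $d_v/k_*\to\infty$, so the infinite model does not describe the finite one beyond $k_*$. The exponent $\eta$ has a transition at $\beta=\frac{a+3}2$, which is not visible in $\gamma$.
\end{remark}

\subsection{Examples}\label{ssec:ex}

\paragraph{Pareto weights.} Here $\Gamma_\infty(k)$ has order $k^{-1}$, $k^{-1}\log k$, $k^{2a+2-2\beta}$, $(\log k)^{-2}$ or $1$, according as $\beta>a+\frac32$, $\beta=a+\frac32$, $a+1<\beta<a+\frac32$, $\beta=a+1$ or $\beta<a+1$. These are the five scalings of \cite{HHM}. With $B=\nu^{-1}\int_1^\infty j(r)r^{1-\beta}dr$, the first two cases read
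\[
\gamma(k)\sim\frac{2\nu B(\beta-1)(\beta-a-1)}{2\beta-2a-3}\,\frac1k
\qquad\text{and}\qquad
\gamma(k)\sim\nu B(\beta-1)\frac{\log k}k .
\]
For $\rho(u)=1\wedge u^{-\alpha}$, integration gives $j(r)=\nu\big(1-r^{-a(\alpha-1)}/(2\alpha-1)\big)$, so that
\[
B=\frac1{\beta-2}-\frac1{(2\alpha-1)(\beta-2+a(\alpha-1))}.
\]
Some of our constants differ from those printed in the arXiv version of \cite{HHM}. The constant there for $\beta>a+\frac32$ is built from $\rho(\|y\|^d/s)$, whereas the rescaling produces $\rho(\|y\|^d/s^a)$; see the proof of Lemma \ref{lem:Tlim}. The two agree when $a=1$. The prefactors on the two critical lines also differ.

\paragraph{Hyperbolic graphs.} Take Pareto weights, $a=d=1$ and $\rho=\mathbf 1_{[0,\nu/2)}$. The two constants above become $2\nu(\beta-1)/(2\beta-5)$ and $3\nu$. They agree with \cite[Proposition 1.4]{FHMS}, whose two parameters are $(\beta-1)/2$ and $\pi\nu/2$. For $\beta<\frac52$ and $k\ge k_*$, the function $\Psi_n(k)$ has order $n^{5-2\beta}k^{2\beta-6}$, as in \cite{SHL}.

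\paragraph{Logarithmic corrections.} It was expected in \cite{HHM} that a slowly varying factor would change the scaling on the critical lines. Let $f(t)\sim Ct^{-\beta}(\log t)^\iota$. Then \eqref{eq:Gamma} gives, for $\beta=a+\frac32$ and for $\beta=a+1$ respectively,
\[
k\gamma(k)\asymp\begin{cases}(\log k)^{1+2\iota}&\iota>-\frac12,\\ \log\log k&\iota=-\frac12,\\ 1&\iota<-\frac12,\end{cases}
\qquad\qquad
\gamma(k)\asymp\begin{cases}(\log k)^{-2}&\iota>-1,\\ (\log k\,\log\log k)^{-2}&\iota=-1,\\ (\log k)^{2\iota}&\iota<-1.\end{cases}
\]
For $\beta<a+1$ we have $\gamma(k)\to C_T/C_M^2$, whatever the slowly varying factor is.

\subsection{Proof strategy}\label{ssec:strategy}

We write $F\lesssim G$ if $F\le CG$, and $F\asymp G$ if $F\lesssim G\lesssim F$. Unless stated otherwise, constants depend only on $d,a,f$ and $\rho$.

As in \cite{FHMS,HHM}, we localise the weight of a vertex of degree $k$ and study the ratio $T_n/\M_n^2$. The upper bounds and changes of variables for $T_n$ adapt those of \cite{HHM} to a box. To handle exact degrees we also need the derivative of $\M_n$ in $w$, which we control using the convexity of the box. Given the degree, $c_o$ is a $U$-statistic, and we obtain its concentration from Hoeffding's averaging argument \cite{Hoeffding} and a truncation.

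The main difficulty is the asymptotic independence of the events $\{d_v=k\}$. At the threshold for $\beta<a+1$, two vertices of degree $k$ share a positive fraction of their neighbours, so spatial separation does not give independence. Instead we view the degree of a vertex as a function of its own weight. After a time change, this is the counting function of i.i.d.\ uniform points, so the weights that give degree $k$ form one uniform spacing. H\"older's inequality then bounds the joint probability for several vertices, however strongly their neighbourhoods overlap. A local limit theorem identifies the limit. Its covariance matrix drops out, because integrating over the weights integrates the Gaussian density over its mean.

\paragraph{Organization of the paper.} Section \ref{sec:prelim} collects tools. Sections \ref{sec:M} and \ref{sec:T} treat $\M_n$ and $T_n$. Section \ref{sec:deg} studies vertices of a given degree, and Section \ref{sec:proofs} proves the main results. We close with a discussion in Section \ref{sec:disc}.

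\section{Preliminaries}\label{sec:prelim}

\subsection{Regular variation}

We use the following facts from \cite[Section 1.5]{BGT}. Let $h$ be positive and continuous on $[1,\infty)$, and regularly varying with index $\iota$. Then $h(rs)/h(s)\to r^\iota$ locally uniformly in $r>0$. Potter's bound states that, for every $\delta>0$,
\begin{equation}\label{eq:potter}
h(t)/h(s)\le C_\delta\max\{(t/s)^{\iota+\delta},(t/s)^{\iota-\delta}\},\qquad s,t\ge1 .
\end{equation}
Karamata's theorem states that $\int_s^\infty h\sim sh(s)/|\iota+1|$ if $\iota<-1$, and $\int_1^sh\sim sh(s)/(\iota+1)$ if $\iota>-1$. If $\iota\le-1$, then $\int_1^sh$ is slowly varying and $sh(s)=o(\int_1^sh)$. Finally, if $h$ is increasing and $\iota>0$, then its inverse is regularly varying with index $1/\iota$.

Let $m(s)=\int_1^st^af(t)\,dt$. It is regularly varying with index $(a+1-\beta)_+$, and for $s\ge2$,
\begin{equation}\label{eq:m}
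s^{a+1}f(s)\lesssim m(s),\qquad\text{with }s^{a+1}f(s)=o(m(s))\text{ if }\beta\ge a+1 .
\end{equation}
From the definition of $g$,
\[
\M(w)=\nu w\,m(w)+\nu w^a\!\int_w^\infty\! tf(t)\,dt,\qquad
w\M'(w)=\nu w\,m(w)+a\nu w^a\!\int_w^\infty\! tf(t)\,dt .
\]
Karamata's theorem therefore gives $\M(w)\asymp w\,m(w)$ for $w\ge2$, and
\begin{equation}\label{eq:M}
\M(w)\sim\begin{cases}\nu w\,m(w)&\text{if }\beta\ge a+1,\\ C_Mw^{a+2}f(w)&\text{if }\beta<a+1,\end{cases}
\qquad\qquad w\M'(w)\sim b\,\M(w).
\end{equation}
So $\M$ is regularly varying with index $b$, and $w_k$ and $p_k$ are regularly varying in $k$. The condition $k=o(k_*)$ is equivalent to $w_k=o(n_*)$. Moreover $w_k\lesssim k$ and $k_*\lesssim n$, with $k_*=o(n)$ if $a>0$.

The function $j$ is continuous, and $0<j(1)\le j(r)\le\nu$ for $r\ge1$. By dominated convergence, $H'(s)$ is asymptotic to a positive multiple of $s^{2a+2}f(s)^2$. Hence $H$ is regularly varying with index $(2a+3-2\beta)_+$, and for $s\ge2$,
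\begin{equation}\label{eq:H}
s^{2a+3}f(s)^2\asymp H(s)\ \text{ if }\beta<a+\tfrac32,\qquad
s^{2a+3}f(s)^2=o(H(s))\ \text{ if }\beta\ge a+\tfrac32 .
\end{equation}
If $\beta<a+\frac32$, then $H/m$ has positive index. If $\beta\ge a+\frac32$, then $m$ is bounded. Therefore
\begin{equation}\label{eq:Hm}
H(s)/m(s)\to\infty\qquad\text{whenever }H(\infty)=\infty .
\end{equation}

\subsection{The neighbourhood of the root}

Given $(Z_o,W_o)=(z,w)$, the degree $d_o$ has law $\mathrm{Bin}(n-1,\M_n(z,w)/n)$, or $\mathrm{Poi}(\M(w))$ if $n=\infty$. A binomial or Poisson variable $Y$ with mean $\mu$ satisfies the Chernoff bound
\begin{equation}\label{eq:chernoff}
\pr(|Y-\mu|\ge t)\le2\exp\Big(-\frac{t^2}{2(\mu+t)}\Big).
\end{equation}
Write $\pr_{z,w,k}$ for the law conditioned further on $d_o=k$. Under this law, the locations and weights of the $k$ neighbours, listed in random order, are i.i.d.\ with density
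\begin{equation}\label{eq:nbr}
(y,s)\mapsto\kappa(\|y-x\|,w,s)f(s)/\M_n(z,w)\qquad\text{on }I_n\times[1,\infty).
\end{equation}
For finite $n$ this holds because the vertices are i.i.d., and for $n=\infty$ it follows by Poisson thinning. The edges between neighbours are still drawn independently according to $\kappa$. Thus $\E_{z,w,k}[c_o]=\theta_n(z,w)$.

Let $c_o^R\le c_o$ be defined like $c_o$, but counting only edges between neighbours of weight at most $R$.

\begin{lemma}[Concentration given the degree]\label{lem:U}
Let $k\ge2$, $\varepsilon\in(0,1]$, $R\ge1$ and $\theta=\theta_n(z,w)$. Under $\pr_{z,w,k}$,
\begin{gather}
\Var(c_o)\le\frac{\theta}{\lfloor k/2\rfloor},\qquad
\pr_{z,w,k}(|c_o-\theta|\ge\varepsilon\theta)\le2e^{-\varepsilon^2\lfloor k/2\rfloor\theta/3},\label{eq:U1}\\
\Var(c_o^R)\le\binom k2^{-1}\theta\Big(1+\frac{2k\nu R^{1+a}}{\M_n(z,w)}\Big).\label{eq:U2}
\end{gather}
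\end{lemma}

\begin{proof}
For \eqref{eq:U1} we use the argument of \cite[Section 5]{Hoeffding}. Given $\lfloor k/2\rfloor$ disjoint pairs of neighbours, the number of these pairs that are edges is $\mathrm{Bin}(\lfloor k/2\rfloor,\theta)$. Averaging this number over all choices of the pairs gives $\lfloor k/2\rfloor c_o$. By Jensen's inequality, the variance and the moment generating function of $\lfloor k/2\rfloor c_o$ are at most those of the binomial law. Both bounds follow.

For \eqref{eq:U2}, write $\binom k2c_o^R$ as a sum of indicators over pairs of neighbours. Each indicator has mean at most $\theta$, and those of disjoint pairs are independent. The density \eqref{eq:nbr} is at most $f(s)/\M_n$. So, given one neighbour of weight at most $R$, a further neighbour is adjacent to it and has weight at most $R$ with probability at most $\nu R^{1+a}/\M_n$. Hence two overlapping pairs are both counted with probability at most $\theta\nu R^{1+a}/\M_n$. Each pair overlaps fewer than $2k$ others.
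\end{proof}

\section{Scaling of $\M_n(z,w)$}\label{sec:M}

Let $\Phi_z(u)=\int_Q\rho(\|y-z\|^d/u)\,dy$, so that for finite $n$,
\[
\M_n(z,w)=n\,\E\big[\Phi_z(g(w,W)/n)\big].
\]
Let $A_z(v)$ be the fraction of the sphere of radius $v^{1/d}$ around $z$ that lies in $Q$. It is non-increasing in $v$ because $Q$ is convex, and $A_z(v)\ge2^{-d}$ for $v\le2^{-d}$. Let $\varpi$ be the measure on $(0,\infty)$ with $\varpi((v,\infty))=\rho(v)$ for almost all $v$, and let $\omega_d$ be the volume of the unit ball. Then $\omega_d\int r\,\varpi(dr)=\nu$. Polar coordinates and Fubini's theorem give
\[
\Phi_z(u)=\int_0^u\phi_z(v)\,dv,\qquad\text{where}\quad\phi_z(u)=\omega_d\int rA_z(ur)\,\varpi(dr).
\]
Thus $\phi_z$ is non-increasing, and there is $u_0\in(0,1)$ such that, for all $z\in Q$,
\begin{equation}\label{eq:phi}
u\phi_z(u)\le\Phi_z(u)\le1\wedge\nu u,\qquad\qquad\phi_z(u)\ge2^{-d-1}\nu\quad\text{for }u\le u_0 .
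\end{equation}
If $z$ is an interior point of $Q$, then $\phi_z(u)\to\nu$ and $\Phi_z(u)/u\to\nu$ as $u\downarrow0$.

It follows that $\M_n(z,\cdot)$ is non-decreasing and locally absolutely continuous, with derivative $D_n(z,w)/w$, where
\begin{equation}\label{eq:D}
D_n(z,w)=\E\Big[\phi_z\big(g(w,W)/n\big)\,g(w,W)\big(\ind{W<w}+a\ind{W>w}\big)\Big].
\end{equation}
For $n=\infty$ we put $D_\infty(z,w)=w\M'(w)$.

\begin{lemma}[Order of the mean degree]\label{lem:Mord}
There is $K$ such that, uniformly in $n\le\infty$, $z\in Q$ and $K\le w\le n/K$, we have $s_n(w)\ge2$ and
\[
\M_n(z,w)\asymp D_n(z,w)\asymp w\,m(s_n(w)).
\]
\end{lemma}

\begin{proof}
The case $n=\infty$ follows from \eqref{eq:M}. Let $n<\infty$ and $\sigma=s_n(w)$. Note that $\sigma$ is large when $K$ is large. By \eqref{eq:phi}, $D_n\le(1\vee a)\M_n$. So it suffices to bound $\M_n$ from above and $D_n$ from below.

If $w\le n_*$, then $\sigma=w$ and $\M_n\le\M(w)\lesssim w\,m(w)$. If $w>n_*$, then $n=w\sigma^a$, and \eqref{eq:m} gives
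\[
\M_n\le\nu w\,m(\sigma)+n\,\pr(W>\sigma)\lesssim w\,m(\sigma)+w\sigma^{a+1}f(\sigma)\lesssim w\,m(\sigma).
\]
For the lower bound, take $\delta=u_0^{1/a}$ if $a>0$. If $a=0$, take $\delta=1$ and $K\ge1/u_0$. In both cases $g(w,s)=ws^a\le u_0n$ for $s<\delta\sigma$. By \eqref{eq:phi} and \eqref{eq:D}, $D_n\gtrsim w\,m(\delta\sigma)\gtrsim w\,m(\sigma)$ for large $K$.
\end{proof}

Put $\ell_n=n_*^{a+2}f(n_*)=n\,n_*f(n_*)$.

\begin{lemma}[Limits of the mean degree]\label{lem:Mlim}
Fix $z$ in the interior of $Q$, and let $w\to\infty$.
\begin{itemize}
\item[(i)] If $w=o(n_*)$, or if $\beta>a+1$ and $w=o(n)$, then $\M_n(z,w)\sim\M(w)$ and $D_n(z,w)\sim b\M(w)$.
\item[(ii)] Let $\beta<a+1$. Then $\mathsf m_z$ is a bijection of $(0,\infty)$ with a continuous positive derivative. If $w/n_*\to u\in(0,\infty)$, then $\M_n(z,w)\sim\ell_n\mathsf m_z(u)$ and $D_n(z,w)\sim\ell_nu\,\mathsf m_z'(u)$.
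\end{itemize}
\end{lemma}

\begin{proof}
(i) We may take $n<\infty$. Let $\hat\pr$ be the law of $W$ biased by $g(w,W)$, and let $U=g(w,W)/n$. Then
\[
\frac{\M_n}{\M(w)}=\hat\E\Big[\frac{\Phi_z(U)}{\nu U}\Big],\qquad
0\le\frac{w\M'(w)-D_n}{\M(w)}\le(1\vee a)\,\hat\E\Big[1-\frac{\phi_z(U)}\nu\Big].
\]
By \eqref{eq:M} and bounded convergence, it is enough to show that $U\to0$ in $\hat\pr$-probability. Since $\M(w)\gtrsim w^{a+2}f(w)$, we have $\hat\pr(W>Rw)\lesssim R^2f(Rw)/f(w)$ for $R\ge1$. So $W/w$ is tight by \eqref{eq:potter}, which settles the case $w=o(n_*)$. If $\beta>a+1$, then $\hat\pr(W>R)\lesssim\E[W^a\ind{W>R}]+o(1)$. So $W$ itself is tight, and $w=o(n)$ suffices.

(ii) Since $g$ is homogeneous of degree $1+a$,
\[
\frac{\M_n(z,w)}{\ell_n}=\int_{1/n_*}^\infty\Phi_z\big(g(w/n_*,s)\big)\frac{f(n_*s)}{f(n_*)}\,ds,
\]
and \eqref{eq:D} gives a similar formula for $D_n/\ell_n$. By \eqref{eq:potter} and \eqref{eq:phi}, both integrands are $O(s^{a-\beta-\delta})$ for $s\le1$ and $O(s^{-\beta+\delta})$ for $s>1$. These bounds are integrable for small $\delta$. The function $\phi_z$ has at most countably many discontinuities, and $g(u,\cdot)$ is injective because $a>1$. So dominated convergence applies. The limits are $\mathsf m_z(u)=\int_0^\infty\Phi_z(g(u,s))s^{-\beta}ds$ and
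\[
\int_0^\infty\phi_z(g(u,s))\,g(u,s)\big(\ind{s<u}+a\ind{s>u}\big)s^{-\beta}ds .
\]
The last integral is positive, and it is continuous in $u$ by the same domination. By Fubini's theorem it equals $u\,\mathsf m_z'(u)$. Finally, $\mathsf m_z(u)\le C_Mu^b\to0$ as $u\downarrow0$, and $\mathsf m_z(u)\to\infty$ as $u\to\infty$ by monotone convergence.
\end{proof}

\section{Scaling of $T_n(z,w)$}\label{sec:T}

\subsection{Upper and lower bounds}

\begin{lemma}[The spatial integral]\label{lem:S}
Uniformly in $n\in(0,\infty]$, $z\in Q$, $w>0$ and $0<s\le t$,
\[
S_n(z,w;s,t)\lesssim\big(n\wedge g(w,s)\big)\big(n\wedge t(s\wedge w)^a\big).
\]
The two sides have the same order when $s\le2w$.
\end{lemma}

\begin{proof}
For the upper bound, integrate first over $y'$ and then over $y$. Of the two factors that contain $y'$, keep only $\kappa(\|y-y'\|,s,t)$ if $s\le w$, and only $\kappa(\|y'-x\|,w,t)$ if $s>w$.

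For the lower bound, fix $\varepsilon_0>0$ with $\rho(\varepsilon_0)>0$, and let $\varepsilon=2^{-d-1-a}\varepsilon_0$. Restrict the integral to $\|y-x\|^d\le\varepsilon g(w,s)$ and $\|y'-y\|^d\le\varepsilon g(s,t)$. Since $s\le2w$, both $g(w,s)$ and $g(s,t)$ are at most $2^{1+a}g(w,t)$. Hence $\|y'-x\|^d\le\varepsilon_0g(w,t)$, and the integrand is at least $\rho(\varepsilon_0)^3$. A ball of radius $r$ with centre in $I_n$ meets $I_n$ in volume $\gtrsim n\wedge r^d$. As $g(s,t)\ge t(s\wedge w)^a$, the bound follows.
\end{proof}

\begin{lemma}[Order of the triangle integral]\label{lem:Tord}
Uniformly in $n\le\infty$, $z\in Q$ and $K\le w\le n/K$, with $\sigma=s_n(w)$,
\begin{equation}\label{eq:Tord}
T_n(z,w)\asymp wH(\sigma)+\ind{w>n_*}\,n\int_\sigma^{2n_*}s^{a+2}f(s)^2\,ds .
\end{equation}
If $\beta\ge a+\frac32$, then the part of $T_n$ with $s\wedge t>\sigma$ is $o(wH(\sigma))$, uniformly as $\sigma\to\infty$. In particular $T_n\asymp wH(\sigma)$ in that case.
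\end{lemma}

\begin{proof}
By symmetry we integrate over $s\le t$. We apply Lemma \ref{lem:S}, and use that $\int_s^\infty tf(t)\,dt$ and $\int_s^{2s}tf(t)\,dt$ both have order $s^2f(s)$.

For $s\le\sigma$ we have $ws^a\le n$ and $s\le n_*$. So $S_n\lesssim ws^{2a}t$, and the reverse bound holds for $t\le2s$. This range therefore contributes $\asymp wH(\sigma)$.

Let $w\le n_*$, so that $\sigma=w$. For $s>w$ we have $S_n\lesssim w^{2a}st$. This range contributes $O(w^{2a+4}f(w)^2)$, which is $O(wH(w))$ by \eqref{eq:H}.

Let $w>n_*$, which forces $a>0$ and $\sigma<n_*$. For $\sigma<s\le2n_*$ we have $S_n\lesssim ns^at$, again with the reverse bound for $t\le2s$. This gives the second term of \eqref{eq:Tord}. The range $s>2n_*$ contributes at most $n^2\,\pr(W>2n_*)^2\asymp n\,n_*^{a+3}f(n_*)^2$, which that term absorbs.

Now let $\beta\ge a+\frac32$. If $w>n_*$, then $a+2-2\beta<-1$, so the second term of \eqref{eq:Tord} is $O(n\sigma^{a+3}f(\sigma)^2)$, where $n=w\sigma^a$. For all $w$, the range $s>\sigma$ thus contributes $O(w\sigma^{2a+3}f(\sigma)^2)$. This is $o(wH(\sigma))$ by \eqref{eq:H}.
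\end{proof}

\subsection{Exact asymptotics}

\begin{lemma}[Limits of the triangle integral]\label{lem:Tlim}
Fix $z$ in the interior of $Q$, and let $w\to\infty$.
\begin{itemize}
\item[(i)] If $\beta\ge a+\frac32$ and $w=o(n)$, then $T_n(z,w)\sim wH(s_n(w))$.
\item[(ii)] If $\beta<a+\frac32$ and $w=o(n_*)$, then $T_n(z,w)\sim C_Tw^{2a+4}f(w)^2$, and $C_T\in(0,\infty)$.
\item[(iii)] If $\beta<a+1$ and $w/n_*\to u\in(0,\infty)$, then $T_n(z,w)\sim\ell_n^2\,\mathsf t_z(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Here $\sigma=s_n(w)\to\infty$. Both $T_n$ and $wH(\sigma)$ are integrals over $s\le t$, and by Lemma \ref{lem:Tord} we may restrict $T_n$ to $s\le\sigma$. There both integrands are $O(ws^{2a}tf(s)f(t))$.

Fix $R\ge2$, $\varepsilon\in(0,1/R)$ and $\delta\in(0,\beta-2)$. In either integral, the range $\varepsilon\sigma<s\le\sigma$ contributes $O(w(H(\sigma)-H(\varepsilon\sigma)))$. This is $o(wH(\sigma))$, because $H$ is slowly varying. By \eqref{eq:potter}, the range $t>Rs$ contributes $O(R^{2-\beta+\delta}wH(\sigma))$.

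It remains to compare the integrands for $s\le\varepsilon\sigma$ and $s\le t\le Rs$. Here $t\le w$. Substitute $y=x+(ws^a)^{1/d}\xi$ and $y'=y+(ts^a)^{1/d}\xi'$ to get
\[
\frac{S_n(z,w;s,t)}{ws^{2a}t}=\iint\rho(\|\xi\|^d)\,
\rho\bigg(\frac{\|\xi+(t/w)^{1/d}\xi'\|^d}{(t/s)^a}\bigg)\rho(\|\xi'\|^d)\,\ind{y,y'\in I_n}\,d\xi\,d\xi' .
\]
For fixed $z$, the right-hand side depends only on $t/s$, $t/w$ and $ws^a/n$. Suppose that $t/s\to r\in[1,R]$ and that the other two ratios tend to $0$. Then it tends to $\nu j(r)$ by dominated convergence, since $z$ is interior and $\rho$ is continuous almost everywhere. By compactness of $[1,R]$, it is uniformly close to $\nu j(t/s)$ once $t/w$ and $ws^a/n$ are small.

In our range $t/w\le\varepsilon R$. Also $ws^a/n\le\varepsilon^a$ if $a>0$, and $ws^a/n=w/n\to0$ if $a=0$. The claim follows on letting $w\to\infty$, then $\varepsilon\to0$, and then $R\to\infty$.

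(ii) and (iii) By homogeneity of $g$, for any $\tau\ge1$,
\[
\frac{T_n(z,w)}{\tau^{2a+4}f(\tau)^2}=\int_{1/\tau}^\infty\!\int_{1/\tau}^\infty
S_{n/\tau^{1+a}}(z,w/\tau;s,t)\,\frac{f(\tau s)f(\tau t)}{f(\tau)^2}\,ds\,dt .
\]
Take $\tau=w$ in (ii) and $\tau=n_*$ in (iii). The integrand converges to $S_\infty(0,1;s,t)(st)^{-\beta}$ and to $S_1(z,u;s,t)(st)^{-\beta}$, respectively. For $s\le t$, Lemma \ref{lem:S} bounds the spatial factor by a constant times $s^{2a}t$ if $s\le1$, and times $st$ if $s>1$. Together with \eqref{eq:potter}, this gives a dominating function. Its integral over $t\ge s$ is $O(s^{2a+2-2\beta-2\delta})$ for $s\le1$, and $O(s^{3-2\beta+2\delta})$ for $s>1$. These are integrable for small $\delta$, since $2<\beta<a+\frac32$. So dominated convergence applies. The limits are positive by Lemma \ref{lem:S}.
\end{proof}

\section{Vertices of a given degree}\label{sec:deg}

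In this section $k\to\infty$, and the sequence of pairs $(n,k)$ satisfies one of two conditions:
\begin{itemize}
\item[(R)] $k=o(k_*)$, or else $\beta\ge a+\frac32$ and $k=o(n)$;
\item[(C)] $\beta<a+1$ and $np_k\to\lambda\in(0,\infty)$.
\end{itemize}
Condition (R) is the assumption of Theorem \ref{thm:one}. Under (C), \eqref{eq:M} gives $p_k\sim(bC_M)^{-1}w_k^{-1-a}$, so that
\begin{equation}\label{eq:Cscale}
w_k/n_*\to(bC_M\lambda)^{-1/(1+a)},\qquad k/\ell_n\to q .
\end{equation}
In both cases $w_k\lesssim k=o(n)$. To treat the two cases together, we put
\[
(\Gamma,\chi,\psi)=(\Gamma_n(k),1,1)\ \text{ under (R)},\qquad
(\Gamma,\chi,\psi)=(1,\Lambda/\lambda,\vartheta)\ \text{ under (C)}.
\]

\subsection{One vertex}

Let $J=[k-k^{2/3},k+k^{2/3}]$. The conditional mean of $d_o$ is within $1$ of $\M_n(Z_o,W_o)$. So by \eqref{eq:chernoff}, for all $n$ and $z$ and all large $k$,
\begin{equation}\label{eq:window}
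\pr\big(d_o=k,\ \M_n(z,W_o)\notin J\ \big|\ Z_o=z\big)\le2e^{-ck^{1/3}},
\end{equation}
with $c>0$ an absolute constant. This is smaller than every power of $k$.

\begin{lemma}[Weights in the window]\label{lem:window}
Assume (R) or (C). For large $k$, all $z\in Q$ and all $\mu\in J$, there is a unique $w=w(z,\mu)$ with $\M_n(z,w)=\mu$. On $J$, the variable $\M_n(z,W)$ has density $h_z(\mu)=wf(w)/D_n(z,w)$. Uniformly in $z$ and $\mu$,
\[
w\asymp w_k,\qquad h_z(\mu)\asymp p_k,\qquad\theta_n(z,w)\asymp\Gamma ,
\]
with constants that may depend on $\lambda$. For fixed $z$ in the interior of $Q$, uniformly in $\mu\in J$,
\[
h_z(\mu)/p_k\to\chi(z),\qquad\theta_n(z,w)/\Gamma\to\psi(z).
\]
In particular, $\chi$ and $\psi$ are bounded away from $0$ and $\infty$ on the interior of $Q$.
\end{lemma}

\begin{proof}
Either $s_n(w_k)\asymp w_k$ or $m$ is bounded. So Lemma \ref{lem:Mord} gives $\M_n(z,w_k)\asymp w_km(w_k)\asymp k$. By the same lemma, the derivative $D_n/\M_n$ of $\log\M_n$ with respect to $\log w$ is bounded away from $0$ on $[K,n/K]$. Since $w_k\to\infty$ and $w_k=o(n)$, this gives existence, uniqueness and $w\asymp w_k$. The formula for the density is a change of variables. The other two uniform estimates follow from Lemmas \ref{lem:Mord} and \ref{lem:Tord}, together with \eqref{eq:M} and \eqref{eq:H}.

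Now fix an interior point $z$, and let $\mu\in J$ vary arbitrarily with $k$. Under (R), Lemma \ref{lem:Mlim}(i) gives $\M(w)\sim\mu\sim k$. Hence $w\sim w_k$ and $D_n\sim bk$, so $h_z(\mu)\sim p_k$. Lemma \ref{lem:Tlim} gives $\theta_n\sim T_n/k^2\sim\Gamma_n(k)$. For $\beta\ge a+\frac32$, the last step uses that $w_k\sim k/(\nu\E[W^a])$ and that $H$ is slowly varying.

Under (C), every subsequential limit $u$ of $w/n_*$ satisfies $\mathsf m_z(u)=q$, by \eqref{eq:Cscale} and Lemma \ref{lem:Mlim}(ii). Thus $w/n_*\to u_z$, and
\[
nh_z(\mu)\sim\frac{n\,n_*f(n_*)\,u_z^{1-\beta}}{\ell_nu_z\mathsf m_z'(u_z)}=\Lambda(z).
\]
Lemma \ref{lem:Tlim}(iii) gives $\theta_n\to\mathsf t_z(u_z)/q^2=\vartheta(z)$.
\end{proof}

\begin{proposition}[One vertex]\label{prop:one}
Assume (R) or (C). Then
\[
\pr(d_o=k)\sim p_k\,\E[\chi(Z_o)]\qquad\text{and}\qquad
\E\Big[\ind{d_o=k}\big|c_o/\Gamma-\psi(Z_o)\big|\Big]=o(p_k).
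\]
\end{proposition}

\begin{proof}
We first show that, uniformly in $z\in Q$ and $\mu\in J$, with $w=w(z,\mu)$,
\begin{equation}\label{eq:L1}
\E_{z,w,k}\big|c_o/\theta_n(z,w)-1\big|\to0 .
\end{equation}
Note that $\sigma=s_n(w)\to\infty$ uniformly. If $H(\infty)=\infty$, then Lemmas \ref{lem:Mord} and \ref{lem:Tord} and \eqref{eq:Hm} give
\begin{equation}\label{eq:ktheta}
k\theta_n\asymp T_n/\M_n\gtrsim H(\sigma)/m(\sigma)\to\infty ,
\end{equation}
so \eqref{eq:L1} follows from \eqref{eq:U1}.

If $H(\infty)<\infty$, then $\beta\ge a+\frac32$ and $T_n\asymp w$. By Lemmas \ref{lem:S} and \ref{lem:Tord},
\[
\frac{\E_{z,w,k}[c_o-c_o^R]}{\theta_n}\lesssim\iint_{1\le s\le t,\ t>R}s^{2a}tf(s)f(t)\,ds\,dt+o(1).
\]
The integral tends to $0$ as $R\to\infty$, because $H(\infty)<\infty$. For fixed $R$, \eqref{eq:U2} gives $\Var(c_o^R)/\theta_n^2\lesssim R^{1+a}/T_n\to0$. Since $\E|c_o-\theta_n|\le2\E[c_o-c_o^R]+\Var(c_o^R)^{1/2}$, we again obtain \eqref{eq:L1}.

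Let $\mathfrak b(\mu)=\pr(\mathrm{Bin}(n-1,\mu/n)=k)$, or $\pr(\mathrm{Poi}(\mu)=k)$ if $n=\infty$. As a function of $\mu$, this is the density of $n$ times a $\mathrm{Beta}(k+1,n-k)$ variable, or of a $\mathrm{Gamma}(k+1)$ variable. Its mean is $k+O(1)$ and its variance is $O(k)$, so $\int_J\mathfrak b\to1$. By \eqref{eq:window},
\[
\pr(d_o=k\mid Z_o=z)=\int_J\mathfrak b(\mu)h_z(\mu)\,d\mu+o(p_k),
\]
uniformly in $z$. The first claim follows from Lemma \ref{lem:window} and bounded convergence in $z$.

For the second claim, insert the factor $\E_{z,w,k}|c_o/\Gamma-\psi(z)|$ into the integral. By \eqref{eq:L1} and Lemma \ref{lem:window}, this factor is uniformly bounded, and for interior $z$ it tends to $0$ uniformly on $J$. The error from \eqref{eq:window} is still $o(p_k)$, because $c_o\le1$ and $1/\Gamma$ grows at most polynomially in $k$.
\end{proof}

\subsection{Several vertices}

For finite $n$, fixed $r\ge1$ and $\mathbf z=(z_1,\dots,z_r)\in Q^r$, let
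\[
P_n(\mathbf z)=\pr(d_1=\dots=d_r=k\mid Z_1=z_1,\dots,Z_r=z_r).
\]

\begin{proposition}[Asymptotic independence of exact degrees]\label{prop:joint}
Assume that $k=o(k_*)$ or that (C) holds. Then $P_n(\mathbf z)=O(p_k^r)$, uniformly in $\mathbf z$. If $z_1,\dots,z_r$ are distinct interior points of $Q$, then
\[
P_n(\mathbf z)/p_k^r\to\chi(z_1)\cdots\chi(z_r).
\]
\end{proposition}

\begin{proof}
In this proof, constants may also depend on $r$ and $\lambda$.

\emph{Step 1: Reduction to an integral.} Let $x_i=n^{1/d}z_i$. For $i\le r<v\le n$, let $U_{iv}$ be independent uniform variables on $[0,1]$. For $\mu\in J$, put
\[
\zeta_{iv}(\mu)=\ind{U_{iv}\le\kappa(\|X_v-x_i\|,\,w(z_i,\mu),\,W_v)},\qquad Y_i(\mu)=\sum_{v>r}\zeta_{iv}(\mu).
\]
For $\bmu\in J^r$, let $Y(\bmu)=(Y_i(\mu_i))_{i\le r}$. Given the weights $W_i=w(z_i,\mu_i)$, this vector counts the neighbours of $1,\dots,r$ outside $[r]$. The degrees inside $[r]$ form an independent vector with values in $\{0,\dots,r-1\}^r$, whose law we call $\pi_{\bmu}$. Write $\mathbf k=(k,\dots,k)$ and
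\[
F(\bmu)=\sum_{\mathbf l}\pi_{\bmu}(\mathbf l)\,\pr\big(Y(\bmu)=\mathbf k-\mathbf l\big).
\]
By \eqref{eq:window}, uniformly in $\mathbf z$,
\[
P_n(\mathbf z)=\int_{J^r}F(\bmu)\prod_{i\le r}h_{z_i}(\mu_i)\,d\bmu+o(p_k^r).
\]
By Lemma \ref{lem:window}, it suffices to prove that $\int_{J^r}F$ is uniformly bounded, and that it tends to $1$ for distinct $z_i$.

\emph{Step 2: Spacings.} Fix $\mathbf l$, and let $G_i$ be the Lebesgue measure of $\{\mu\in J:Y_i(\mu)=k-l_i\}$. By Fubini's theorem,
\begin{equation}\label{eq:gaps}
\int_{J^r}\pr\big(Y(\bmu)=\mathbf k-\mathbf l\big)\,d\bmu=\E[G_1\cdots G_r].
\end{equation}
For fixed $i$, the processes $\zeta_{iv}$ with $v>r$ are i.i.d., non-decreasing and $\{0,1\}$-valued, with $\E[\zeta_{iv}(\mu)]=\mu/n$. So, apart from its values at jump times, $Y_i$ has the same law on $J$ as the counting function of $n-r$ independent uniform points in $[0,n]$. Hence $G_i$ is stochastically dominated by one spacing of these points, which is $n$ times a $\mathrm{Beta}(1,n-r)$ variable. For each fixed integer $p\ge1$, this gives
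\[
\E[G_i^p]\le\frac{n^p\,p!\,(n-r)!}{(n-r+p)!}=O(1).
\]
By H\"older's inequality, \eqref{eq:gaps} is $O(1)$. Summing over $\mathbf l$ proves the uniform bound.

Next fix $L\ge1$, and let $G_i'$ be the part of $G_i$ that comes from $|\mu-k|>L\sqrt k$. The function $\mu\mapsto\pr(\mathrm{Bin}(n-r,\mu/n)=k-l_i)$ is $n/(n-r+1)$ times a rescaled Beta density with mean $k+O(1)$ and variance $O(k)$. So $\E[G_i']=O(L^{-2})$ by Chebyshev's inequality. By the Cauchy--Schwarz inequality,
\[
\E\Big[G_i'\prod_{i'\ne i}G_{i'}\Big]\le\E[G_i']^{1/2}\,\E\Big[G_i\prod_{i'\ne i}G_{i'}^2\Big]^{1/2}=O(1/L).
\]
Consequently, for large $k$,
\begin{equation}\label{eq:central}
\int_{J^r}F(\bmu)\,d\bmu=\int_{[-L,L]^r}k^{r/2}F(\mathbf k+\sqrt k\,\mathbf t)\,d\mathbf t+O(1/L).
\end{equation}

\emph{Step 3: Private neighbours.} From now on the $z_i$ are fixed and distinct, and constants may depend on them. The vector $Y(\bmu)$ is a sum of $n-r$ independent copies of $\zeta=(\zeta_{in}(\mu_i))_{i\le r}$. We claim that for each unit vector $\mathbf e_i$, uniformly in $\bmu\in J^r$,
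\begin{equation}\label{eq:private}
\pr(\zeta=\mathbf e_i)\gtrsim k/n .
\end{equation}
Write $w^{(i)}=w(z_i,\mu_i)\asymp w_k$, and recall that $\rho(\varepsilon_0)>0$. Consider a vertex with weight $s\le\delta w_k$ and location $y\in I_n$, where $\|y-x_i\|^d\le\varepsilon_0g(w^{(i)},s)$. For small $\delta$,
\[
\max_{i'\le r}g(w^{(i')},s)/n\lesssim\delta^a(w_k/n_*)^{1+a}.
\]
We can make this as small as we like by taking $\delta$ small and $k$ large. Indeed, either $w_k=o(n_*)$, or (C) holds, in which case $w_k\asymp n_*$ and $a>1$.

For such a choice, $\|y-x_{i'}\|\ge\frac12n^{1/d}\|z_i-z_{i'}\|$ for all $i'\ne i$. Since $\rho$ vanishes at infinity, we can also ensure that the vertex is joined to each $i'\ne i$ with probability at most $\frac12$. It is joined to $i$ with probability at least $\rho(\varepsilon_0)$. Integrating over $y$ and $s$, with $\delta$ now fixed, gives $n\,\pr(\zeta=\mathbf e_i)\gtrsim w_k\,m(\delta w_k)\gtrsim k$. This is \eqref{eq:private}.

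Since $k=o(n)$, we have $\pr(\zeta=0)\to1$. Let $\zeta'$ be an independent copy of $\zeta$. For $\xi\in[-\pi,\pi]^r$,
\[
\big|\E e^{\mathrm i\xi\cdot\zeta}\big|^2=\E\cos\big(\xi\cdot(\zeta-\zeta')\big)
\le1-2\,\pr(\zeta=0)\sum_{i\le r}\pr(\zeta=\mathbf e_i)(1-\cos\xi_i).
\]
With \eqref{eq:private}, this yields $c>0$ such that
\begin{equation}\label{eq:cf}
\big|\E e^{\mathrm i\xi\cdot Y(\bmu)}\big|\le e^{-ck\|\xi\|^2},\qquad\xi\in[-\pi,\pi]^r,\ \bmu\in J^r .
\end{equation}

\emph{Step 4: The local limit.} The matrices $k^{-1}\operatorname{Cov}(Y(\mathbf k))$ are bounded. Arguing along subsequences, we may assume that they converge to a matrix $\Sigma$. Fix $\mathbf t\in\R^r$, and let $\bmu=\mathbf k+\sqrt k\,\mathbf t$. By monotonicity, $\E|\zeta_{iv}(\mu_i)-\zeta_{iv}(k)|=|t_i|\sqrt k/n$. Hence $k^{-1}\operatorname{Cov}(Y(\bmu))\to\Sigma$ as well.

The summands of $Y(\bmu)$ are bounded, and $\E[Y(\bmu)]=\bmu+O(1)$. By the central limit theorem for triangular arrays, $(Y(\bmu)-\mathbf k)/\sqrt k$ converges to a Gaussian vector with mean $\mathbf t$ and covariance $\Sigma$. By \eqref{eq:cf}, $\Sigma$ is non-singular. Let $\mathfrak n_\Sigma$ be the centred Gaussian density with this covariance. Fourier inversion and dominated convergence, justified by \eqref{eq:cf}, give
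\[
k^{r/2}\,\pr\big(Y(\bmu)=\mathbf k-\mathbf l\big)
=\frac1{(2\pi)^r}\int_{[-\pi\sqrt k,\pi\sqrt k]^r}\E\Big[e^{\mathrm i\xi\cdot(Y(\bmu)-\mathbf k+\mathbf l)/\sqrt k}\Big]d\xi
\to\mathfrak n_\Sigma(\mathbf t).
\]
By \eqref{eq:cf}, the left-hand side is also bounded uniformly in $\bmu\in J^r$. The limit does not depend on $\mathbf l$, and $\pi_{\bmu}$ is a probability law on a fixed finite set. So the integral on the right of \eqref{eq:central} converges to $\int_{[-L,L]^r}\mathfrak n_\Sigma$. Letting $L\to\infty$ gives $\int_{J^r}F\to1$, whatever $\Sigma$ is.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proofs of Theorem \ref{thm:one} and Corollary \ref{cor:bins}}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Apply Proposition \ref{prop:one} under (R), where $\chi=\psi=1$ and $\Gamma=\Gamma_n(k)$. The case $n=\infty$ gives $\gamma(k)\sim\Gamma_\infty(k)$.
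\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bins}]
Theorem \ref{thm:one} and Lemma \ref{lem:window} hold along every sequence that satisfies (R). They therefore hold uniformly over the degrees in $[k,2k]$. In particular,
\[
\E\sum_{v\in V}\big|c_v/\Gamma_n(d_v)-1\big|=o(nkp_k).
\]
Let $V'=\{v:\M_n(Z_v,W_v)\in[\frac54k,\frac74k]\}$. Its size is binomial, with mean of order $nkp_k\to\infty$ by Lemma \ref{lem:window}. By \eqref{eq:chernoff}, $\E|V'\setminus V|=o(\E|V'|)$. So $|V|\gtrsim nkp_k$ with high probability, and Markov's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:CC}}

Since $k\asymp w_km(w_k)$,
\[
np_k\asymp\Big(\frac{n_*}{w_k}\Big)^{1+a}\cdot\frac{w_k^{a+1}f(w_k)}{m(w_k)}.
\]
By \eqref{eq:m}, the last factor is bounded, and it tends to $0$ if $\beta\ge a+1$. So $k=o(k_*)$ in part (a), and also in part (b) when $\beta\ge a+1$. In these cases $\Gamma=\Gamma_\infty(k)\sim\gamma(k)$ for large $k$. The remaining case of (b) is condition (C).

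Thus Propositions \ref{prop:one} and \ref{prop:joint} apply throughout (a) and (b). By exchangeability, the first of them gives
\begin{equation}\label{eq:sum}
\E\sum_{v:\,d_v=k}\big|c_v/\Gamma-\psi(Z_v)\big|=o(np_k).
\end{equation}

\paragraph{Part (a).} Apply Proposition \ref{prop:joint} with $r=1,2$, and integrate over $\mathbf z$ using bounded convergence. This gives $\E[N_k]\sim np_k$ and $\E[N_k(N_k-1)]\sim(np_k)^2$. By Chebyshev's inequality, $N_k/(np_k)\plim1$. Since $\psi=1$, \eqref{eq:sum} then gives $\CC_n(k)/\Gamma\plim1$.

\paragraph{Part (b).} Let $\Pi_n=\{Z_v:d_v=k\}$. Its $r$-th factorial moment measure has density
\[
n(n-1)\cdots(n-r+1)\,P_n(\mathbf z).
\]
By Proposition \ref{prop:joint}, this density is bounded and converges almost everywhere to $\prod_{i\le r}\lambda\chi(z_i)$. Let $\Pi$ be a Poisson process on $Q$ with intensity $\lambda\chi$. By the method of factorial moments, the counts of $\Pi_n$ in any finitely many disjoint Borel sets converge jointly to those of $\Pi$. The bounded function $\psi$ is a uniform limit of simple functions, so
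\[
\Big(N_k,\sum_{z\in\Pi_n}\psi(z)\Big)\dlim\Big(|\Pi|,\sum_{z\in\Pi}\psi(z)\Big).
\]
By \eqref{eq:sum}, $\CC_n(k)/\Gamma-(N_k\vee1)^{-1}\sum_{z\in\Pi_n}\psi(z)\plim0$. Substituting the two values of $(\Gamma,\chi,\psi)$ gives the two stated limits.

\paragraph{Part (c).} We may assume that $k<n$. Since $\beta>2$, we have $n\,\pr(W>n/K)\to0$. So with high probability all weights are at most $n/K$.

Let $w\le n/K$ satisfy $\M_n(z,w)\in J$. Then $\M(w)\ge k/2$, so $w\gtrsim w_k$. Hence $wf(w)\lesssim w_kf(w_k)$ by \eqref{eq:potter}, and $D_n(z,w)\asymp k$ by Lemma \ref{lem:Mord}. Thus $wf(w)/D_n(z,w)\lesssim p_k$. The change of variables $\mu=\M_n(z,w)$, the identity $\int_0^n\mathfrak b=1$ and \eqref{eq:window} give
\[
n\,\pr(d_o=k,\ W_o\le n/K)\lesssim np_k+ne^{-ck^{1/3}}\lesssim np_k\to0 .
\]
A union bound shows that $N_k=0$ with high probability. \qed

\subsection{Proof of Theorem \ref{thm:all}}

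Here $a>\frac12$. Fix $\delta>0$ with $(1-\delta)(\beta-1)>1$, and let $A\ge3$. Call a triple $(z,w,k)$ \emph{good} if
\[
w\le n^{1-\delta},\qquad k\ge(\log n)^A,\qquad k/2\le\M_n(z,w)\le2k .
\]
With high probability all weights are at most $n^{1-\delta}$. By \eqref{eq:chernoff} and a union bound, with high probability also
\[
|d_v-\M_n(Z_v,W_v)|\le\tfrac14\M_n(Z_v,W_v)+(\log n)^2\qquad\text{for all }v .
\]
On these events, for large $n$, the triple $(Z_v,W_v,d_v)$ is good whenever $d_v\ge(\log n)^A$.

\paragraph{Concentration.} A good triple has $\M(w)\ge k/2$. So $w\ge k^{1/(2b)}$ for large $n$, and $\sigma=s_n(w)\ge(\log n)^{A/(2b)}$. As in \eqref{eq:ktheta}, $k\theta_n\gtrsim H(\sigma)/m(\sigma)$, and $H/m$ has positive index. We can therefore choose $A$ so that $k\theta_n\ge(\log n)^4$ for all good triples and large $n$. Take $\varepsilon=1/\log n$ in \eqref{eq:U1}. For every good triple, the conditional probability of a larger relative error is then $o(1/n)$. A union bound over the vertices proves the first claim.

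\paragraph{The order for Pareto weights.} It remains to show that $\theta_n(z,w)\asymp\Psi_n(k)$ for good triples. The formulas for $\Psi_n$ on the two sides of $k_*$ have the same order when $k\asymp k_*$. So we may distinguish cases according to $w$.

If $w\le n_*$, then $k\asymp\M(w)\le k_*$ by Lemma \ref{lem:Mord}, and hence $w\asymp w_k$. Lemma \ref{lem:Tord} and \eqref{eq:H} give $\theta_n\asymp w^{2a+4}f(w)^2/k^2\asymp\Gamma_\infty(k)$.

If $w>n_*$, put $R=n_*/\sigma>1$, so that $w=n_*R^a$. We have $m(\sigma)/m(n_*)\asymp R^{-(a+1-\beta)_+}$. For $\beta=a+1$, this uses $\sigma\ge n^{\delta/a}$. Lemma \ref{lem:Mord} now gives
\begin{equation}\label{eq:kR}
k/k_*\asymp R^{\,a\wedge(\beta-1)} .
\end{equation}
In \eqref{eq:Tord}, the first term has order $n\sigma^{a+3-2\beta}$, and the second term absorbs it. Since $n_*^{2a+4-2\beta}\asymp k_*^2\,\Gamma_\infty(k_*)$, we obtain
\[
T_n\asymp n\int_\sigma^{2n_*}s^{a+2-2\beta}ds\asymp k_*^2\,\Gamma_\infty(k_*)\int_{1/R}^2s^{a+2-2\beta}ds .
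\]
The last integral has order $R^{(2\beta-a-3)_+}$ if $\beta\ne\frac{a+3}2$, and order $\log(eR)$ otherwise. Divide by $k^2$ and use \eqref{eq:kR}. This gives $\theta_n\asymp\Psi_n(k)$, because
\[
2-\frac{(2\beta-a-3)_+}{a\wedge(\beta-1)}=\eta .
\]
This completes the proof. \qed

\section{Discussion}\label{sec:disc}

\subsection{Typical triangles beyond the cutoff}

Formula \eqref{eq:Tord} shows which triangles dominate at a vertex of weight $w\gg n_*$. Take Pareto weights. For $\beta>a+\frac32$, the other two vertices have bounded weights, as in the infinite graph. For $\frac{a+3}2<\beta<a+\frac32$, their weights have order $(n/w)^{1/a}$, the smallest weight that the vertex reaches across the whole box. For $\beta<\frac{a+3}2$, their weights have order $n_*$, and the order of $T_n$ no longer depends on $w$. This explains the decay $k^{-2}$. As noted in \cite{HHM}, the infinite graph has infinite mean degree in this last range.

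\subsection{Open questions}

Beyond the cutoff and for $\beta<a+\frac32$, Theorem \ref{thm:all} gives $c_v$ exactly to first order through the integral $\theta_n$, but we have evaluated that integral only up to constants. We have not proved a statement for all vertices simultaneously when $\beta\ge a+\frac32$. Our results are also of first order only, and the fluctuations of $c_o$ given $d_o=k$ remain to be determined.

\end{document}
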